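# Homomorphic sensing by a maximal-rank argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** The homomorphic sensing theorem of Tsakiris and Peng says when every vector of a generic subspace is determined by its image under an unknown member of a finite set of linear maps. The known proofs use a case analysis of Jordan forms together with algebraic geometry. We give a self-contained proof of about one page by elementary linear algebra. It works over any infinite field and also gives the later extensions of the theorem.

## 1. The theorem and its known proofs

Let $K$ be an infinite field, let $n\ge1$, and let $\mathcal T$ be a finite set of linear maps $K^m\to K^p$. A set $V\subseteq K^m$ has *unique recovery under $\mathcal T$* if
$$Sv=Tw \ \Longrightarrow\ v=w\qquad\text{for all } S,T\in\mathcal T \text{ and } v,w\in V.$$
A property holds for a *generic* $n$-dimensional subspace if it holds on a nonempty Zariski open subset of the Grassmannian $\operatorname{Gr}(n,m)$. For complex linear maps $S,T$, put
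$$\mathcal U_{S,T}=\{w\in\mathbb C^m: Sw,\,Tw\text{ are linearly dependent}\}\setminus\big(\ker S\cup\ker T\cup\ker(S-T)\big).$$

**Theorem 1** (Tsakiris–Peng [1, Theorem 1]). *Let $\mathcal T$ be a finite set of endomorphisms of $\mathbb C^m$, each of rank at least $2n$. Suppose that for all $S,T\in\mathcal T$ there is a projection $\rho$ onto $\operatorname{im}T$ with $\operatorname{codim}\mathcal U_{\rho S,T}\ge n$. Then a generic $n$-dimensional subspace of $\mathbb C^m$ has unique recovery under $\mathcal T$.*

### Previous work

The motivating case is *unlabeled sensing*, where the maps permute and delete coordinates. It was settled combinatorially by Unnikrishnan, Haghighatshoar and Vetterli [5] and by Han, Lv and Sun [6]. Dokmanić [4] gave an elementary proof for invertible maps with $S^{-1}T$ diagonalizable. That case also appears in [1], where the underlying observation is credited to Conca.

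The proof of the general theorem is only sketched in [1]. I know of two complete proofs.

* **Tsakiris [2]** works over any infinite field and needs only $\operatorname{rank}S\ge n$ and $\operatorname{rank}T\ge2n$ for a given pair. He first treats the pair $(\tau,\mathrm{id})$. The main step constructs a subspace $V$ with $\dim(V+\tau V)=2n$, through three lemmas of case analysis on Jordan blocks. He then reduces the general pair to this one using determinantal ideals, generic linear sections, a flag variety and Chevalley's theorem.
* **Peng and Tsakiris [3]** work over $\mathbb R$ and $\mathbb C$. They allow rectangular maps, remove $\rho$ from the hypothesis, and show that the resulting condition is necessary over $\mathbb C$. They also extend the theorem to subspace arrangements. Their proof uses filtrations and flag varieties, and it still relies on the Jordan-form construction of [2], quoted as [3, Lemma 4].

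### What is new

The contribution of this paper is the proof in Section 2. We do not construct a good subspace. We take a generic matrix $A$, so that $[SA\ \ TA]$ has the largest possible rank, and perturb it. Maximality of the rank forces every solution of $SAx=TAy$ to have $y=\lambda x$. Only finitely many scalars $\lambda$ can occur, and they are excluded one at a time.

The proof uses no canonical form, induction, filtration, reduction to the invertible case, or theorem on the dimensions of fibres or intersections. Its one lemma is classical and is proved below in a few lines. The result comes out in the following form.

**Theorem 2.** *Let $K$ be an infinite field and $\mathcal T$ a finite set of linear maps $K^m\to K^p$, each of rank at least $2n$. If*
$$\operatorname{rank}(S-\lambda T)\ge n\qquad\text{for all }S,T\in\mathcal T\text{ and all }\lambda\in K\setminus\{1\},\tag{R}$$
*then a generic $n$-dimensional subspace of $K^m$ has unique recovery under $\mathcal T$. If (R) fails, then no $n$-dimensional subspace has unique recovery.*

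Over $\mathbb C$, condition (R) is a reformulation of the condition of [3]. Section 3 derives the unlabeled sensing theorem, the generic-point theorem of [1] and the arrangement theorem of [3] from the same argument.

## 2. The proof

A property holds for *generic* $A\in K^{m\times N}$ if it holds outside the zero set of a nonzero polynomial in the entries of $A$. Finitely many generic properties hold simultaneously for generic $A$, as one sees by multiplying the polynomials. We also use the following fact, which follows by considering one nonzero $r\times r$ minor.

> **(G)** If a matrix depends polynomially on parameters and has rank at least $r$ for one value of them, then it has rank at least $r$ for generic values. With a single parameter, this means all but finitely many values.

The next lemma goes back to Flanders [7]. See [8, Lemma 6.2] for this formulation.

**Lemma 3.** *Let $\mathcal L$ be a linear space of linear maps between two finite-dimensional $K$-vector spaces, and let $M$ have maximal rank in $\mathcal L$. Then $M'(\ker M)\subseteq\operatorname{im}M$ for every $M'\in\mathcal L$.*

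*Proof.* Let $Mu_1,\dots,Mu_r$ be a basis of $\operatorname{im}M$. Suppose that $Mu=0$ and $M'u\notin\operatorname{im}M$. The $r+1$ vectors
$$(M+tM')u_1,\ \dots,\ (M+tM')u_r,\ M'u$$
are independent for $t=0$, hence by (G) for some $t\ne0$. They all lie in the image of $M+tM'$, because $M'u=(M+tM')(u/t)$. This contradicts the maximality of $r$. ∎

The following proposition is the main step. Theorems 1 and 2 need only the case $X=Y=K^n$ with $N=n$. The general case has the same proof and is used in Section 3.

**Proposition 4.** *Let $S,T:K^m\to K^p$ be linear, and let $X,Y\subseteq K^N$ be subspaces with $\operatorname{rank}T\ge\dim X+\dim Y$. For generic $A\in K^{m\times N}$, every nonzero solution $(x,y)\in X\times Y$ of $SAx=TAy$ satisfies*
$$y=\lambda x\quad\text{for some }\lambda\in K\text{ with }\operatorname{rank}(S-\lambda T)<\dim X.$$

*Proof.* Put $d=\dim X+\dim Y$. The set
$$\Lambda=\{\lambda\in K:\operatorname{rank}(S-\lambda T)<d\}$$
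is finite. Indeed, $tS-T$ has rank at least $d$ for $t=0$, hence for all but finitely many $t$, and we may substitute $t=1/\lambda$.

As $B$ ranges over $K^{m\times N}$, the maps
$$M_B:X\times Y\to K^p,\qquad M_B(x,y)=SBx-TBy,$$
form a linear space. By (G), a generic $A$ has the following properties:

* **(a)** $M_A$ has maximal rank among the maps $M_B$.
* **(b)** $(S-\lambda T)A$ is injective on $X$ for each $\lambda\in\Lambda$ with $\operatorname{rank}(S-\lambda T)\ge\dim X$.

Here (b) consists of finitely many rank conditions. Each is met by some $A$, namely one that embeds $X$ in a complement of $\ker(S-\lambda T)$.

Fix $A$ satisfying (a) and (b), and let $(x,y)$ be a nonzero element of $\ker M_A$. Then $W=\operatorname{im}M_A$ has dimension less than $d$. By (a) and Lemma 3,
$$SBx-TBy\in W\qquad\text{for every }B\in K^{m\times N}.\tag{$*$}$$

If $y\notin Kx$, we can choose $B$ with $Bx=0$ and $By$ arbitrary. Then $(*)$ gives $\operatorname{im}T\subseteq W$, contradicting $\operatorname{rank}T\ge d$.

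Hence $y=\lambda x$ for some $\lambda\in K$, and $x\neq0$. Now $Bx$ can be chosen arbitrarily, so $(*)$ gives $\operatorname{im}(S-\lambda T)\subseteq W$. Thus $\lambda\in\Lambda$. Since $(S-\lambda T)Ax=0$, property (b) forces $\operatorname{rank}(S-\lambda T)<\dim X$. ∎

**Proof of Theorem 2.** Assume (R), and apply Proposition 4 with $X=Y=K^n$ to the finitely many pairs $S,T\in\mathcal T$. We obtain a nonzero polynomial $f$ on $K^{m\times n}$ such that, whenever $f(A)\ne0$, the equation $SAx=TAy$ implies $x=y$. For these $A$, the subspace $\operatorname{im}A$ has unique recovery.

To pass from matrices to subspaces, choose $A_0$ with $f(A_0)\ne0$ whose top $n\times n$ block $C$ is invertible. The map $Z\mapsto\operatorname{im}\binom{C}{Z}$ identifies $K^{(m-n)\times n}$ with a standard open chart of $\operatorname{Gr}(n,m)$. The condition $f\binom CZ\ne0$ defines the required nonempty open set.

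Conversely, suppose that $\operatorname{rank}(S-\lambda T)<n$ with $\lambda\ne1$. Every $n$-dimensional subspace contains a nonzero $v\in\ker(S-\lambda T)$. Then $Sv=T(\lambda v)$ but $v\ne\lambda v$. ∎

**Proof of Theorem 1.** We check (R). It holds for $\lambda=0$ because $\operatorname{rank}S\ge n$. Let $\lambda\ne0,1$, and suppose that $E=\ker(S-\lambda T)$ has codimension less than $n$. Since $\ker T$ has codimension at least $2n$, the set $E\setminus\ker T$ is a nonempty Zariski open subset of $E$. It therefore also has codimension less than $n$.

For $w\in E\setminus\ker T$ we have
$$\rho Sw=\lambda\rho Tw=\lambda Tw,\qquad Tw\ne0.$$
As $\lambda\ne0,1$, this shows that $w\in\mathcal U_{\rho S,T}$. Hence $\operatorname{codim}\mathcal U_{\rho S,T}<n$, contrary to the hypothesis. So (R) holds and Theorem 2 applies. ∎

**Remark.** This also proves the stronger versions [2, Theorem 1] and [3, Theorem 1].

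* For a given ordered pair $(S,T)$, the only rank hypotheses used were $\operatorname{rank}S\ge n$ and $\operatorname{rank}T\ge2n$, as in [2].
* The only property of $\rho$ used was $\rho T=T$. So $\rho$ may be the identity, as in [3]. The maps need not be square.
* If $K$ is not algebraically closed, both papers measure the dimension of $\mathcal U$ over $\overline K$. The last proof then gives (R) over $\overline K$. This implies (R) over $K$, since rank is unchanged by field extension.

## 3. Further consequences

This section is not needed for Theorem 1. It gives short proofs of three other known results. In each case, generic matrices give generic subspaces as in the proof of Theorem 2.

### Unlabeled sensing

A *partial permutation matrix* has at most one nonzero entry in each row and each column, and all its nonzero entries equal $1$. A *signed* one may have entries $\pm1$. Selection matrices are partial permutation matrices, and so are permutations composed with coordinate projections.

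In [1, 2], applying Theorem 1 to these matrices requires a separate dimension bound for $\mathcal U$, proved using cycle decompositions and heights of determinantal ideals. Here it is enough to count nonzero entries.

**Corollary 5** ([5, 6]; in this generality [2, Corollary 1]). *Let $V\subseteq K^m$ be a generic $n$-dimensional subspace. Let $S,T$ be $p\times m$ partial permutation matrices with $\operatorname{rank}S\ge n$ and $\operatorname{rank}T\ge2n$. If $v,w\in V$ and $Sv=Tw$, then $v=w$. For signed partial permutation matrices, the conclusion is $v=\pm w$.*

*Proof.* Let $\lambda\ne0,1$, and in the signed case let also $\lambda\ne-1$. Then $S-\lambda T$ has a nonzero entry wherever $T$ does, so it has at least $2n$ nonzero rows. Any set of columns spanning its column space must contain a nonzero entry from each of these rows. Each column has at most two nonzero entries, so $\operatorname{rank}(S-\lambda T)\ge n$.

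The same bound holds for $\lambda=0$ by hypothesis. Now apply Proposition 4 with $X=Y=K^n$ to the finitely many pairs $(S,T)$. ∎

### Recovery of generic points

**Corollary 6** ([1, Theorem 2]). *Suppose that every member of $\mathcal T$ has rank at least $n+1$ and that none is a scalar multiple of another. Let $V$ be a generic $n$-dimensional subspace and $v$ a generic point of $V$. Then $Sv=Tw$ with $S,T\in\mathcal T$ and $w\in V$ implies $v=w$.*

*Proof.* Apply Proposition 4 with $Y=K^n$ and $X=Ke_1$. If $S\ne T$, no $\lambda$ satisfies $\operatorname{rank}(S-\lambda T)<1$. So for generic $A$, the matrix $[SAe_1\ \ TA]$ has rank $n+1$ for all $S\neq T$. By (G), we may also assume that every $TA$ is injective.

Fix such an $A$. By (G) again, for generic $x\in K^n$ the matrix $[SAx\ \ TA]$ has rank $n+1$ for all $S\neq T$. For such $x$, the equation $SAx=TAy$ forces $S=T$, and then $x=y$. ∎

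### Unions of subspaces

**Corollary 7.** *Let $\mathcal T$ be as in Theorem 2 and satisfy (R). Let $X_1,\dots,X_s\subseteq K^N$ be subspaces of dimension at most $n$. For generic $A\in K^{m\times N}$, the set $AX_1\cup\dots\cup AX_s$ has unique recovery under $\mathcal T$. If (R) is assumed only for $\lambda\ne\pm1$, recovery is unique up to sign.*

*Proof.* Apply Proposition 4 to all pairs $(S,T)$ and all pairs $(X_i,X_j)$. A scalar $\lambda$ with $\operatorname{rank}(S-\lambda T)<\dim X_i\le n$ must be $1$, or $\pm1$ in the second case. ∎

To obtain the arrangement theorem [3, Theorem 2], divide the columns of $A$ into blocks, one spanning each subspace of the arrangement, and let each $X_i$ be a sum of the corresponding coordinate blocks. Taking the $X_i$ to be all $n$-dimensional coordinate subspaces gives recovery of $n$-sparse vectors.

## References

1. M. C. Tsakiris and L. Peng, *Homomorphic sensing*, ICML 2019, PMLR 97, 6335–6344. arXiv:1901.07852.
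2. M. C. Tsakiris, *Determinantal conditions for homomorphic sensing*, arXiv:1812.07966. Earlier versions are titled *Eigenspace conditions for homomorphic sensing*.
3. L. Peng and M. C. Tsakiris, *Homomorphic sensing of subspace arrangements*, Appl. Comput. Harmon. Anal. 55 (2021). arXiv:2006.05158.
4. I. Dokmanić, *Permutations unlabeled beyond sampling unknown*, IEEE Signal Process. Lett. 26 (2019), 823–827. arXiv:1812.00498.
5. J. Unnikrishnan, S. Haghighatshoar and M. Vetterli, *Unlabeled sensing with random linear measurements*, IEEE Trans. Inform. Theory 64 (2018), 3237–3253.
6. D. Han, F. Lv and W. Sun, *Recovery of signals from unordered partial frame coefficients*, Appl. Comput. Harmon. Anal. 44 (2018).
7. H. Flanders, *On spaces of linear transformations with bounded rank*, J. London Math. Soc. 37 (1962), 10–16.
8. C. de Seguins Pazzis, *Large affine spaces of symplectic forms*, arXiv:2607.14648.

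Statement numbers refer to the arXiv versions.
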